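\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\PP}{{\mathfrak P}}
\newcommand{\OO}{{\mathbf O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}
\title[Undecidability of $p$-adic function fields]{A short proof of
  the undecidability of Hilbert's Tenth Problem for function fields
  over subfields of $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $\LL$ be a finitely generated transcendental extension of a
  subfield of a $p$-adic field. For odd $p$, Eisentr\"ager and
  Moret-Bailly showed that Hilbert's Tenth Problem for $\LL$ is
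  undecidable. We give a short proof, valid for all $p$. A trace at a
  totally ramified prime replaces the construction of an elliptic
  curve of rank one over $\LL$, and Eisenstein's criterion replaces
  the isotropy theorems for quadratic forms.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
By the theorem of Davis, Putnam, Robinson and Matiyasevich
(\cite{DPR61}, \cite{Mat70}), no algorithm can tell which polynomials
with integer coefficients have an integer zero. Given a field $\LL$
and a finitely generated subring $A$, {\em Hilbert's Tenth Problem for
  $\LL$ with coefficients in $A$} asks for an algorithm which tells
which polynomials over $A$ have a zero in $\LL$. Elements of $A$ are
input as integer polynomials in the generators.

For function fields of characteristic zero the first negative answer
is due to Denef (\cite{Den78}), who treated $k(t)$ with $k$ formally
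real. Kim and Roush (\cite{KR95}) treated $k(t)$ with $k$ contained
in a finite extension of $\Q_p$, $p$ odd. Eisentr\"ager
(\cite{Eis07}) and Moret-Bailly (\cite{MB05}) independently extended
this to all function fields over such $k$. Their proofs rest on two
difficult results. One is Moret-Bailly's theorem that Denef's elliptic
curve keeps rank one over $\LL$ for a suitable $t\in\LL$. Its proof
occupies most of \cite{MB05} and uses Noot's specialization theorem.
The other is the theorem of Kim and Roush that certain
eight-dimensional quadratic forms over $k(t)$ are isotropic. To apply
it one also needs a $p$-adically dense diophantine set of constants.

Later work has concentrated on the second result, whose purpose is to
express integrality at a prime. Degroote and Demeyer (\cite{DD12})
simplified it, and allowed $p=2$, for rational function fields over
finite extensions of $\Q_p$. Becher, Daans and Dittmann (\cite{BDD})
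defined valuation rings in function fields of curves over global
fields and over many large fields, using local-global principles that
come from Kato's work and from patching. Daans (\cite{Daa25}) covered
further large fields by means of central simple algebras and patching.
These papers pass from integrality to undecidability by the previously
known reductions. Negative answers over $\Q$ and over all number
fields have recently been announced (\cite{Ope26}, \cite{BB26}). They
are much deeper, have no analogue for the decidable field $\Q_p$, and
are not used here.

We prove the theorem of Eisentr\"ager and Moret-Bailly without a rank
computation over $\LL$, a local-global principle over a function
field, or a diophantine set of constants. Besides the undecidability
of Hilbert's Tenth Problem over $\Z$ we use only textbook material:
the Riemann--Roch theorem, basic facts on elliptic curves, and the
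description of division algebras over number fields.

\begin{thm}\label{Theorem}
  Let $p$ be any prime, let $F/\Q_p$ be a finite extension, and let
  $k$ be a subfield of $F$. Let $\LL=k(\tau_1,\dots,\tau_n)(\alpha)$
  be a finite extension of the rational function field in $n\geq1$
  variables. Let $\kappa_0$ be any subfield of $k$ such that $\alpha$
  is algebraic over $K:=\kappa_0(\tau_1,\dots,\tau_n)$. Then there are
  $c_1,\dots,c_s\in K$ such that Hilbert's Tenth Problem for $\LL$
  with coefficients in $\Z[\tau_1,c_1,\dots,c_s]$ is undecidable.
\end{thm}

If $\kappa_0$ is generated by the constants occurring in the minimal
polynomial of $\alpha$, then $K$ is contained in the field called
$\kappa(\tau)$ in \cite{Eis07}. So Theorem~\ref{Theorem} includes
\cite[Theorem 1.1]{Eis07} with its condition on the coefficients.

{\bf Notation:} The symbols $p,F,k,\LL,\alpha,\kappa_0,K$ keep the
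above meaning throughout. For $t$ transcendental over $\Q$ we put
\[
\Lambda:=\Q(t)\cap\Z[[t]],
\]
the ring of rational functions whose expansion at $t=0$ is a power
series with integer coefficients.

\subsection{Idea of proof}
We will read the same equations in two different fields, so we fix
some terminology.
\begin{defn}
  A {\em system} is a finite set of polynomial equations with
  coefficients in $\Z[t]$. A {\em diophantine condition} $R$ is a
  system with one distinguished unknown. For a field
  $L\supseteq\Q(t)$, we write $R(L)$ for the set of values which this
  unknown takes on the solutions in $L$.
\end{defn}

As in \cite{Den78}, integers will arise as values at $t=0$ of
functions attached to points on a twisted elliptic curve. As in
\cite{Den78} and \cite{KR95}, the condition which forces integrality
at $t=0$ only has to be satisfiable for the functions that we actually
use. Two observations, which we have not seen in this context, make
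the proof short.

The first is that unexpected points on the elliptic curve do no harm.
In Section~\ref{functionfields} we choose a function $t$ with a {\em
  single} zero, of order $d$, say. In Section~\ref{ellipticsection}
we take the trace of a point down to the rational function field, and
find that the value attached to the point lies in $\frac1d\Z$,
whatever the rank may be.

The second is that the functions we use lie in $\Lambda$. Hence it is
enough to find a condition which forces integrality and holds for all
{\em monic} $h\in\Z[t]$. In Section~\ref{normforms} we require that
$1+pq(t+t^\ell)h^\ell$ be a reduced norm from a division algebra of
degree $\ell$ ramified at $p$ and $q$. For monic $h$ this is an
Eisenstein polynomial written backwards, and that makes it a reduced
norm.

Section~\ref{coefficients} deals with the ring of coefficients, and
Section~\ref{proofsection} assembles the proof, for all $n$ at once.

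\section{Preliminaries}
We need the following classical lemma of Fatou (\cite{Fat06}), and we
recall its proof.
\begin{lem}\label{Fatou}
  Every $u\in\Lambda$ has the form $A/B$ with $A,B\in\Z[t]$ and
  $B(0)=1$.
\end{lem}
\begin{proof}
  Write $u=A/B$ with $A,B$ coprime in $\Q[t]$ and $B\in\Z[t]$
  primitive. Then $A=Bu\in\Z[t]$. There are $U,V\in\Z[t]$ for which
  $UA+VB$ is a positive integer $c$, and then $c/B=Uu+V\in\Z[[t]]$.
  Now let $c$ be the least positive integer with $c/B\in\Z[[t]]$. If a
  prime $r$ divided $c$, then $B\cdot(c/B)$ would vanish in the domain
  $\F_r[[t]]$. As $B$ is primitive, $r$ would divide $c/B$, contrary
  to minimality. So $c=1$ and $B(0)=\pm1$. Change the signs of $A$ and
  $B$ if necessary.
\end{proof}

\section{Algebraic functions with one zero}\label{functionfields}
We work inside an algebraic closure of $\LL$. Let
$k_1:=k(\tau_2,\dots,\tau_n)$, let $\Omega$ be the algebraic closure
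of $k_1$, and let $M:=\Omega(\tau_1,\alpha)$. Then $M$ is a function
field in one variable over $\Omega$, and it contains $\LL$.

\begin{prop}\label{onezero}
  There is an element $t\in M\setminus\Omega$ which is algebraic over
  $K$ and vanishes at only one prime $\PP$ of $M/\Omega$.
\end{prop}
\begin{proof}
  Let $\Omega_0\subseteq\Omega$ be the algebraic closure of
  $\kappa_0(\tau_2,\dots,\tau_n)$. The field
  $M_0:=\Omega_0(\tau_1,\alpha)$ is algebraic over $K$, and it is the
  function field of a smooth projective curve $C$ over $\Omega_0$. By
  Riemann--Roch there is a non-constant function on $C$ with only one
  pole. Let $t\in M_0$ be its inverse. Since $\Omega_0$ is
  algebraically closed and $\tau_1$ is transcendental over $\Omega$,
  the fields $M_0$ and $\Omega$ are linearly disjoint over $\Omega_0$.
  So $M$ is the function field of $C$ over $\Omega$, and after this
  base change $t$ still has only one zero.
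\end{proof}

We fix such a $t$ and put $d:=\ord_\PP(t)$. Then $[M:\Omega(t)]=d$. If
$a\in M$ is integral at $\PP$, we write $a(\PP)\in\Omega$ for its
residue.

\section{Elliptic curves and traces}\label{ellipticsection}
Let $E$ be the elliptic curve $y^2=x^3+x+1$. Its $j$-invariant
$6912/31$ is not an integer, so its endomorphism ring over any field
of characteristic zero is $\Z$ (\cite[II.6.1]{Sil94}). In the
coordinates $z=-x/y$, $w=-1/y$ its equation is
\[
w=z^3+zw^2+w^3,
\]
the origin $\OO$ is $(0,0)$, and $-(z,w)=(-z,-w)$. We identify $t$
with the function $1/x=w/z$. Then $\Q(E)=\Q(t,z)$, where
\begin{equation}\label{zt}
z^2=\frac{t}{1+t^2+t^3},\qquad w=tz.
\end{equation}
Let $P:=(z,w)\in E(\Q(E))$ be the generic point. Substituting into the
equation of $E$ and dividing by $z^3$, we see that $(az,bw)$ lies on
$E$ exactly when
\begin{equation}\label{twist}
(1+t^2+t^3)\,b=a^3+t^2ab^2+t^3b^3.
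\end{equation}
This is Denef's twist of $E$, written in coordinates near the origin.

We use the following properties of the formal group of $E$
(\cite[IV.1, IV.2.3, VII.2.2]{Sil86}). Over a complete discretely
valued field of residue characteristic zero, the points whose
coordinates $z,w$ both have positive order form a subgroup $E_1$. On
$E_1$ we have
\begin{equation}\label{formal}
\begin{gathered}
w(Q)=z(Q)^3+\cdots,\qquad z(mQ)=m\,z(Q)+\cdots\quad(m\in\Z),\\
z(Q+Q')=z(Q)+z(Q')+\cdots.
\end{gathered}
\end{equation}
The right-hand sides are fixed power series in $z(Q)$, $z(Q')$ with
coefficients in $\Z$, and the dots stand for terms of higher degree.

The next lemma is \cite[Lemma 3.2]{Den78}, supplemented by the
integrality of the coefficients.
\begin{lem}\label{multiples}
  For every $m\in\Z$, equation \eqref{twist} has a solution
  $(a,b)\in\Lambda^2$ with $a(0)=m$.
\end{lem}
\begin{proof}
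  Over $\Q((z))$ the point $P$ lies in $E_1$, and hence so does $mP$.
  Write $mP=(az,bw)$ with $a,b\in\Q(E)$. Then $(a,b)$ satisfies
  \eqref{twist}. The automorphism $z\mapsto-z$ of $\Q(E)$ over $\Q(t)$
  sends $P$ to $-P$, hence $mP$ to $-mP$. So it fixes $a$ and $b$, and
  $a,b\in\Q(t)$.

  By \eqref{formal} we have $a\in m+z\Z[[z]]$ and $bw\in z^3\Z[[z]]$,
  and $w/z^3$ is a unit of $\Z[[z]]$. Thus $a,b\in\Z[[z]]$. Being
  even, they lie in $\Z[[z^2]]$, and $z^2\in t\Z[[t]]$ by \eqref{zt}.
\end{proof}

The following proposition takes the place of the rank one theorem.
\begin{prop}\label{trace}
  If $a,b\in M$ satisfy \eqref{twist} and are integral at $\PP$, then
  $d\cdot a(\PP)\in\Z$.
\end{prop}
\begin{proof}
  The completion of $M$ at $\PP$ is $\Omega((t^{1/d}))$. The
  substitutions $t^{1/d}\mapsto\zeta t^{1/d}$ with $\zeta^d=1$ give
  $d$ embeddings $\sigma$ of $M$ over $\Omega(t)$. They are distinct
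  because $M$ is dense in its completion, so they are all the
  embeddings of $M$ over $\Omega(t)$. Each $\sigma(a)$ and each
  $\sigma(b)$ is a power series in $t^{1/d}$, and every $\sigma(a)$
  has the same constant term $a(\PP)$.

  By \eqref{zt} we can regard $\Omega(E)=\Omega(t,z)$ as a subfield of
  $\Omega((t^{1/(2d)}))$. Over the latter field the points
  $Q_\sigma:=(\sigma(a)z,\sigma(b)w)$ lie in $E_1$. So
  $Q:=\sum_\sigma Q_\sigma$ lies in $E_1$, and by \eqref{formal}
  \[
  z(Q)/z=d\cdot a(\PP)+(\text{terms of positive order}).
  \]
  Galois conjugation over $\Omega(E)$ permutes the $Q_\sigma$, so $Q$
  is defined over $\Omega(E)$. In other words, $Q=\varphi(P)$ for a
  morphism $\varphi:E\to E$ over $\Omega$. Since $P$ and $Q$ both
  reduce to $\OO$, we have $\varphi(\OO)=\OO$. Hence $\varphi$ is an
  endomorphism (\cite[III.4.8]{Sil86}), and $Q=mP$ for some $m\in\Z$.
  By \eqref{formal} the constant term of $z(Q)/z$ is $m$. Therefore
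  $d\cdot a(\PP)=m$.
\end{proof}

\section{Norm forms over function fields}\label{normforms}
Fix a prime $q\neq p$, and let $\ell$ be any prime. By
Proposition~\ref{Brauer}(3) in the appendix there is a central
division algebra $D$ of degree $\ell$ over $\Q$ with local invariants
$1/\ell$ at $p$, $-1/\ell$ at $q$, and $0$ at all other places. In a
basis of $D$, the reduced norm is a form $N$ of degree $\ell$ in
$\ell^2$ variables with rational coefficients.

The next lemma comes from the standard embedding of a splitting field
into a matrix algebra over $D$.
\begin{lem}\label{Eisenstein}
  Let $g\in\Z[X]$ be monic, of degree $e$ divisible by $\ell$, and
  Eisenstein at both $p$ and $q$. Then $N$ represents $t^eg(1/t)$ over
  $\Q(t)$.
\end{lem}
\begin{proof}
  Let $\theta$ be a root of $g$. The field $\Q(\theta)$ has exactly
  one place above each of $p$ and $q$, of local degree $e$. As $\ell$
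  divides $e$, Proposition~\ref{Brauer} gives
  $D\otimes\Q(\theta)\cong\mathrm{M}_\ell(\Q(\theta))$. This algebra
  acts on the space of row vectors $\Q(\theta)^\ell$, which thus
  becomes a right $D$-vector space of dimension
  $r=e\ell/\ell^2=e/\ell$. Multiplication by $\theta$ is $D$-linear,
  so it is given by a matrix $\Theta\in\mathrm{M}_r(D)$ with minimal
  polynomial $g$. The reduced characteristic polynomial of $\Theta$
  has degree $r\ell=e$, so it equals $g$. Hence
  \[
  \Nrd(1-t\Theta)=t^eg(1/t).
  \]
  By Gaussian elimination over the division algebra $D\otimes\Q(t)$,
  the invertible matrix $1-t\Theta$ is a product of unipotent
  elementary matrices and a diagonal matrix, with entries
  $\delta_1,\dots,\delta_r$, say. Unipotent matrices have reduced norm
  $1$. So $t^eg(1/t)$ is the reduced norm of
  $\delta_1\cdots\delta_r\in D\otimes\Q(t)$.
\end{proof}

For a field $L\supseteq\Q(t)$ let
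\begin{align*}
H(L)&:=\{h\in L:\exists\,\vec{x}\in L^{\ell^2},\
  1+pq\,(t+t^\ell)\,h^\ell=N(\vec{x})\},\\
R(L)&:=\{u\in L:\exists\,h_1,\dots,h_4\in H(L),\
  u\,(1+t(h_1-h_2))=h_3-h_4\}.
\end{align*}
After clearing the denominators of $N$, these are diophantine
conditions. The first is modeled on Julia Robinson's formula
$1+px^2=y^2$ for the $p$-adic integers (\cite{Rob65}). Algebras of
prime degree were used in diophantine definitions in \cite{Dit18} and
\cite{Daa25}.

\begin{prop}\label{integrality}
  {\rm(1)} We have $\Lambda\subseteq R(\Q(t))$.

  {\rm(2)} Let $L\supseteq\Q(t)$ be a field with a valuation
  $v:L^*\to\Z$, not necessarily surjective, which is trivial on $\Q$.
  Assume that $0<v(t)<\ell$ and that the residue field of $v$ does not
  split $D$. Then $v(u)\geq0$ for all $u\in R(L)$.
\end{prop}
\begin{proof}
  (1) Let $h\in\Z[t]$ be monic. The polynomial $1+pq(t+t^\ell)h^\ell$
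  has degree $e=\ell(1+\deg h)$ and constant term $1$. Its other
  coefficients are divisible by $pq$, and the leading one is $pq$. So
  it equals $t^eg(1/t)$ with $g$ as in Lemma~\ref{Eisenstein}, and
  $h\in H(\Q(t))$. Every element of $\Z[t]$ is a difference of two
  monic polynomials, so the claim follows from Lemma~\ref{Fatou}.

  (2) By Proposition~\ref{primedegree}(1), the form $N$ has no
  nontrivial zero over the residue field. Dividing a vector
  $\vec{x}\neq0$ by a coordinate of least valuation, we get
  $v(N(\vec{x}))=\ell\min_i v(x_i)\in\ell\Z$. If $v(h)<0$, then
  $v(t)+\ell v(h)<0$, and so
  \[
  v\bigl(1+pq(t+t^\ell)h^\ell\bigr)=v(t)+\ell v(h)\notin\ell\Z.
  \]
  Hence all elements of $H(L)$ are integral. In the definition of
  $R(L)$ the factor $1+t(h_1-h_2)$ is then a unit, so $u$ is integral.
\end{proof}

\section{Coefficients of equations}\label{coefficients}
The element $t$ need not lie in $\LL$. We remove it by restriction of
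scalars, a standard device (compare \cite[p.~379]{Phe94}). Let
$\mu(T)=T^s+c_1T^{s-1}+\dots+c_s$ be the minimal polynomial of $t$
over $K$, and let $A_0:=\Z[\tau_1,c_1,\dots,c_s]$.

\begin{lem}\label{descent}
  From a system $\Sigma$ one can compute a polynomial $G$ over $A_0$
  such that
  \begin{enumerate}
  \item if $\Sigma$ has a solution in $\Q(t)$, then $G$ has a zero in
    $\LL$;
  \item if $G$ has a zero in $\LL$, then $\Sigma$ has a solution in
    $\LL(t)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  In $\Sigma$, replace $t$ by $T$, and replace each unknown by a
  polynomial in $T$ of degree less than $s$ with unknown coefficients.
  Reduce modulo $\mu$ and compare coefficients. The resulting
  equations over $A_0$ are solvable in $\LL$ exactly when $\Sigma$ is
  solvable in the ring $\LL[T]/(\mu)$. They have properties (1) and
  (2), because there are homomorphisms of $\Z[t]$-algebras
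  \[
  \Q(t)\subseteq K(t)\cong K[T]/(\mu)\longrightarrow\LL[T]/(\mu)
  \longrightarrow\LL(t).
  \]
  To obtain a single equation, fix $j>[\LL:k(\tau_1,\dots,\tau_n)]$.
  The polynomial $X^j-\tau_1$ is irreducible over
  $k(\tau_1,\dots,\tau_n)$, so it has no root in $\LL$. Hence over
  $\LL$ any two equations $G_1=G_2=0$ can be replaced by
  $G_1^j-\tau_1G_2^j=0$.
\end{proof}

\section{Proof of main theorem}\label{proofsection}
\begin{proof}[Proof of Theorem~\ref{Theorem}]
  Let $t,\PP,d$ be as in Section~\ref{functionfields}, and let $v$ be
  the restriction of $\ord_\PP$ to $\LL(t)\subseteq M$. The field
  $\LL(t)$ is finite over $k_1(\tau_1)$, and $v$ is trivial on $k_1$
  with $v(t)=d>0$. So the residue field $k'$ of $v$ is finite over
  $k_1$. Choose a prime
  \[
  \ell>\max\{d,\ [F:\Q_p],\ [k':k_1]\},
  \]
  and let $D$ and $R$ be as in Section~\ref{normforms}. Over $F$ the
  algebra $D$ has invariant $[F:\Q_p]/\ell$, which is nonzero in
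  $\Q/\Z$. So $D$ is not split by $F$, nor by its subfield $k$. By
  Proposition~\ref{primedegree}(2) it is not split by $k_1$, nor by
  $k'$. Thus Proposition~\ref{integrality}(2) applies to $\LL(t)$ and
  $v$.

  Given $f\in\Z[X_1,\dots,X_r]$, let $\Sigma_f$ be the system which
  says that $u$ and $a_i,b_i$ $(1\leq i\leq r)$ satisfy the condition
  $R$, that each pair $(a_i,b_i)$ satisfies \eqref{twist}, and that
  \begin{gather}
  e_i(e_i-1)\cdots(e_i-d+1)=0\qquad(1\leq i\leq r),\nonumber\\
  f(da_1+e_1,\dots,da_r+e_r)=tu.\label{last}
  \end{gather}

  Suppose that $f$ has an integer zero. Write its coordinates as
  $dm_i+e_i$ with $m_i\in\Z$ and $0\leq e_i<d$. By
  Lemma~\ref{multiples} there are solutions $(a_i,b_i)\in\Lambda^2$ of
  \eqref{twist} with $a_i(0)=m_i$. The left-hand side of \eqref{last}
  then lies in $\Lambda$ and vanishes at $t=0$, so it equals $tu$ with
  $u\in\Lambda$. By Proposition~\ref{integrality}(1), $\Sigma_f$ has a
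  solution in $\Q(t)$.

  Conversely, suppose that $\Sigma_f$ has a solution in $\LL(t)$. By
  Proposition~\ref{integrality}(2), the elements $u,a_i,b_i$ are
  integral at $\PP$. By Proposition~\ref{trace}, the residues
  $d\cdot a_i(\PP)+e_i$ are integers. Reducing \eqref{last} modulo
  $\PP$ shows that they form a zero of $f$.

  Applying Lemma~\ref{descent} to $\Sigma_f$, we can therefore compute
  from $f$ a polynomial over $A_0$ which has a zero in $\LL$ if and
  only if $f$ has a zero in $\Z$. The latter question is undecidable,
  and the theorem follows.
\end{proof}

\section{Appendix}
We collect here the textbook facts on central simple algebras that
were quoted above. Such an algebra has {\em degree} $\ell$ if its
dimension is $\ell^2$. A field extension {\em splits} it if it becomes
a matrix algebra over that extension.

\begin{prop}\label{primedegree}
  Let $B$ be a central simple algebra of prime degree $\ell$ over a
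  field, and assume that $B$ is not split.
  \begin{enumerate}
  \item $B$ is a division algebra, and its reduced norm vanishes only
    at $0$.
  \item $B$ is not split by a purely transcendental extension, nor by
    a finite extension of degree prime to $\ell$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Part (1) follows from Wedderburn's theorem and the multiplicativity
  of the reduced norm. The first claim of (2) holds because a
  polynomial ring over $B$ has no zero divisors. The second holds
  because the degree of a division algebra divides the degree of every
  finite splitting field (\cite[\S13.4]{Pie82}).
\end{proof}

\begin{prop}\label{Brauer}
  {\rm(1)} A central simple algebra over a local field has an
  invariant in $\Q/\Z$, which vanishes exactly when the algebra is
  split. A finite extension of the field multiplies the invariant by
  the degree of the extension.

  {\rm(2)} A central simple algebra over a number field is split if
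  all its local invariants vanish.

  {\rm(3)} For distinct primes $p,q$ and any prime $\ell$ there is a
  central division algebra of degree $\ell$ over $\Q$ with invariants
  $1/\ell$ at $p$, $-1/\ell$ at $q$, and $0$ elsewhere.
\end{prop}
\begin{proof}
  These are classical theorems of Albert, Brauer, Hasse and Noether.
  See \cite[\S17.10 and \S\S18.4--18.6]{Pie82}.
\end{proof}

\end{document}
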